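\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\LL}{\mathcal{L}}

\title{Join the Shortest Queue with Many Servers.\\ Near-Insensitivity under Processor Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady state of $n$ processor sharing servers at load $\lambda$ under Join the Shortest Queue, or under the power of $d\ge2$ choices. The service law is an arbitrary mixture of exponentials with mean one, and its variance may be infinite. We prove that at every load the mean response time is at most that of a global queue times a polylogarithm of $n/(1-\lambda)$, with constants that do not depend on the service law. If the service density is bounded, the factor improves to $1+\theta$ for any $\theta>0$, up to an additive polylogarithm of $n$ that does not depend on the load. These are rigorous forms of the near-insensitivity long observed in simulations. The proofs rest on a representation of the service law that makes processor sharing stochastically monotone.
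\end{abstract}

\section{Introduction.}
Eschenfeldt and Gamarnik \cite{EG} asked how much is lost when a global queue is replaced by $n$ parallel queues under Join the Shortest Queue (JSQ). They answered this in the transient Halfin-Whitt regime with exponential service, and left the steady state and general service times open. We take up these two questions for servers that use processor sharing (PS), the standard model of a web server farm.

For PS the benchmark is explicit. A global PS queue has the queue length distribution of the $M/M/n$ system for every service law with mean one. Its mean response time is therefore of order $1+1/(n(1-\lambda))$, however heavy the tail. Parallel PS queues are not insensitive in this exact sense. Simulations of Bonomi \cite{Bon} and of Gupta, Harchol-Balter, Sigman and Whitt \cite{GHSW} nevertheless show that under JSQ the service law hardly matters. To our knowledge, no published bound establishes this \emph{near-insensitivity} across loads and system sizes. The difficulty is that a job can never leave its server, and the dispatcher cannot tell long jobs from short ones.

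Our results cover all mixtures of exponentials, that is, all laws with a completely monotone density. These include hyperexponential laws of every order, Pareto (Lomax) laws, and Weibull and gamma laws with shape below one. Theorem \ref{thm:uniform} determines the expected length of the longest queue up to a polylogarithmic factor, for every $n$ and every $\lambda\ge1/2$, with absolute constants. Theorem \ref{thm:sharp} gives the sharp leading constant in the upper bound when the density is bounded. In particular, at load $1-n^{-\gamma}$ with $\gamma>1$, the mean response time is asymptotically no larger than that of the global queue. Both theorems remain true when each job sees only two queues. We do not prove near-insensitivity within a constant factor at all loads, and we do not treat all service laws.

The proofs have three ingredients. First, we attach to each job a \emph{cover}, a period during which it cannot finish. In this description a PS network is monotone, so we may add jobs to it at will. Second, we add jobs in such a way that all jobs are served at nearly the same speed. The system is then a branching process with slightly inaccurate clocks, and we show that the inaccuracy costs only a logarithm. Third, we show that almost none of these balancing jobs are needed.

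We now turn to earlier work. For exponential service the discipline is irrelevant, and the steady state of JSQ is well understood in many-server heavy traffic; see Braverman \cite{Bra}, Zhao, Banerjee and Mukherjee \cite{ZBM}, and Hurtado-Lange and Maguluri \cite{HM}. Gupta and Walton \cite{GW} treat the regime in which $n(1-\lambda)$ is constant, and support insensitivity under PS by heuristics and simulation. For general service, Bramson \cite{B} proved stability under every non-idling discipline. Bramson, Lu and Prabhakar \cite{BLP} studied the limit $n\to\infty$ with $d$ and $\lambda$ fixed. They proved asymptotic independence for first-in-first-out service with decreasing hazard rate, and for other disciplines at small loads.

The closest work is that of Kielanski and Van Houdt \cite{KV}. They proved asymptotic insensitivity under PS, with $d$ and $\lambda$ fixed, for mixtures of two exponentials, by finding a monotone order. Our Lemma \ref{lem:mono} supplies such an order for any number of exponentials. The covers are the random cutouts of Mandelbrot \cite{Man}, whose link with log-convex renewal densities goes back to Kendall \cite{Ken}. The branching description of a single PS queue is classical \cite{Gri}. The two-sided exponential potential is adapted from Peres, Talwar and Wieder \cite{PTW}.

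Section \ref{sec:model} states the results. Section \ref{sec:mono} develops the monotone representation and Section \ref{sec:branch} the branching estimates. Sections \ref{sec:sharp} and \ref{sec:uniform} bound the longest queue from above. Section \ref{sec:resp} treats the response time and the lower bound, and Section \ref{sec:open} lists open questions.

Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute. We write $\osc(q)=\max_i q_i-\min_i q_i$, $\|K\|$ for the total variation of a measure, and $\LL$ for a generator. We often read a stationary Markov process on a clock $dv=\gamma\,dt$, with $\gamma>0$ a function of the state. The result is a stationary Markov process whose rates are divided by $\gamma$ and whose law has density $\gamma/\E\gamma$ with respect to the original law.

\section{The model and the main results.}\label{sec:model}
There are $n\ge1$ servers of unit speed. A server with $q_i$ jobs serves each at rate $1/q_i$. Jobs arrive in a Poisson stream of rate $\lambda n$, where $1/2\le\lambda<1$. Put
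\[\eps=1-\lambda,\qquad \alpha=n\eps .\]
Each job samples $d\ge2$ servers uniformly with replacement and joins a shortest sampled queue, with ties broken uniformly. The case $d=\infty$ is JSQ. Job sizes are independent with law $G$, a mixture of exponentials with mean one. Let $h\in[1,\infty]$ be the density of $G$ at zero, which is its supremum.

By \cite{B} the system is positive Harris recurrent. It regenerates when it empties, so from the empty state it converges to its steady state. In steady state let
\[N=\sum_i q_i,\qquad M=\max_i q_i,\]
and let $T$ be the response time of a job. Let $T^*$ be the mean response time in the global PS queue, where each of $N$ jobs is served at rate $\min(1,n/N)$. By insensitivity \cite{Kel} and the Erlang C formula,
\[\max(1,1/\alpha)\le T^*\le 1+1/\alpha .\]

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for all $n$, $d$, $\lambda$ and $G$ as above,
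\[\frac1C\Big(1+\frac1\alpha\Big)\le \E M\le C\Big(1+\frac1\alpha\Big)\log^{22}\frac{2n}{\eps}
\qquad\text{and}\qquad \E T\le C\,T^*\log^{22}\frac{2n}\eps .\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, for all $n$, $d$, $\lambda$ and $G$ as above with $h<\infty$, and all $\theta\in(0,1/2]$,
\[\max(\E M,\E T)\le\frac{1+\theta}{\alpha}+h^2\Big(\frac{\log(3nh)}{\theta}\Big)^{C/\theta}.\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:sharp} gives $\limsup\E T/T^*\le1$ when $\lambda=1-n^{-\gamma}$ with $\gamma>1$ and $n\to\infty$, and also when $n$ is fixed and $\lambda\to1$. The convergence is uniform over laws with $h$ bounded. For example, the Pareto law with tail $(1+x/(\nu-1))^{-\nu}$ has $h=\nu/(\nu-1)$, and its variance is infinite for $1<\nu\le2$. The leading constant is optimal, since $\E T\ge T^*$ for exponential service.
\end{remark}

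For comparison, uniformly random routing has $\E T=1/\eps=n/\alpha$. Thus all $n$ servers are pooled although no job ever migrates. We have not optimized the exponent $22$.

\section{Monotone representation.}\label{sec:mono}
Until Section \ref{sec:resp} we assume that $G$ is a finite mixture; Section \ref{sec:reduce} shows that this suffices. A \emph{fresh} job has class $c$ with probability $p_c$, and then an exponential size with rate $\mu_c$. Put $\rho_c=p_c/\mu_c$ and $E_c(t)=\mu_ce^{-\mu_ct}$. The tail of $G$ is the probability density $\bar G=\sum_c\rho_cE_c$.

\subsection{Two kernels.}
Define measures on $[0,\infty)$ by
\[U=\sum_{j\ge0}G^{*j}=\delta_0+u(t)\,dt,\qquad W=\sum_{j\ge0}\lambda^j\bar G^{*j}=\delta_0+w(t)\,dt .\]
We write $W(t)$ for the mass of $[0,t]$, so $W(0)=1$ and $W(\infty)=1/\eps$. Let $\psi_c=e^{-\mu_c\cdot}*W$.

\begin{lemma}\label{lem:kernel}
The functions $u-1$, $\pi:=-u'$ and $w$ are nonnegative combinations of decaying exponentials, and $u(0)=h$. Moreover $\psi_c(0)=1$, $0<\psi_c\le W$, $\int_0^\infty\mu_c\psi_c=1/\eps$, and
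\begin{gather}
\lambda\sum_cp_c\psi_c=w,\qquad \psi_c'=w-\mu_c\psi_c\le\frac wW\psi_c,\label{eq:psi}\\
\sum_c\rho_c\psi_c=\frac{1-\eps W}{\lambda},\qquad 2\sum_cp_c\int_0^\infty\psi_c^2=\frac1\eps.\label{eq:psi2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma(s)=\sum_cp_c/(\mu_c+s)$ be the Laplace transform of $\bar G$. The transforms of $U$ and $W$ are $1/(s\Gamma)$ and $1/(1-\lambda\Gamma)$. The function $\Gamma$ decreases from $+\infty$ to $-\infty$ between consecutive poles, and from $+\infty$ to $1$ on $(-\min_c\mu_c,0]$. So both transforms have only simple real poles with positive residues. All poles are negative, except the pole of $1/(s\Gamma)$ at $0$, whose residue is $1$. This proves the first sentence.

The elementary properties of $\psi_c$ and the equalities in \eqref{eq:psi} follow from the definitions. Let $S_c$ be exponential with rate $\mu_c$, and set $W=0$ on $(-\infty,0)$. Then $\psi_c(t)=W(t)-\E W(t-S_c)$. Since $w/W$ decreases,
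\[\mu_c\psi_c(t)\ge (E_c*w)(t)\ge\frac{w(t)}{W(t)}\,\E W(t-S_c),\]
which is the inequality in \eqref{eq:psi}. The derivative of $\sum_c\rho_c\psi_c$ is $-\eps w/\lambda$, which gives the first identity in \eqref{eq:psi2}. Integrating $(\psi_c^2)'=2w\psi_c-2\mu_c\psi_c^2$ and averaging with weights $\rho_c$ gives
\[2\sum_cp_c\int\psi_c^2=1+\frac2\lambda\int w(1-\eps W)=1+\frac\lambda\eps=\frac1\eps.\qedhere\]
\end{proof}

\subsection{Covers.}
By Lemma \ref{lem:kernel}, $u$ is log-convex. Hence $\kappa=\pi/u$ decreases to zero, and $\kappa(t)=\Pi((t,\infty))$ for a finite measure $\Pi$ on $(0,\infty)$.

Give each job a \emph{cover} $\zeta\ge0$, equal to $0$ on arrival, which evolves as follows per unit of service received. It decreases at rate one until it reaches $0$. At rate $\Pi(dl)$ it is replaced by $\max(\zeta,l)$. At rate $h$ the job attempts to leave, and it succeeds if $\zeta=0$.

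This job has size law $G$. Indeed, if the dynamics are continued after each success, the successes form a renewal process with renewal density
\[h\,\PP(\zeta(t)=0)=h\exp\Big(-\int_0^t\kappa\Big)=u(t),\]
and the renewal density determines the law. All systems below are controlled through queue lengths only, so we may describe them either by classes or by covers. A stationary version in the first description yields one in the second, by attaching to each job a cover path conditioned on its size.

We also allow \emph{permanent} jobs. These take their share of service, count in $q_i$, and never leave. Their cover is $\infty$. Other jobs are called \emph{ordinary}.

\begin{lemma}\label{lem:mono}
Consider two networks of PS servers in which server $i$ receives fresh jobs at bounded rates $a_i(q)$ and $a_i'(q')$. Suppose that $a_i(q)\le a_i'(q')$ whenever $q\le q'$ and $q_i=q_i'$. The second network may also have fresh jobs inserted after its transitions. Suppose that the first starts with permanent jobs only, and that the second has at least as many permanent jobs at each server. Then they can be coupled so that $q(t)\le q'(t)$ for all $t$.
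\end{lemma}

\begin{proof}
Rank the covers at a server as $\zeta_1\ge\zeta_2\ge\cdots$, padded with zeros. We maintain at every server
\[q_i\le q_i'\quad\text{and}\quad\zeta_j\le\zeta_j'\ \text{ for all }j.\]
The second condition says that $n_z\le n_z'$ for all $z\ge0$, where $n_z$ counts covers exceeding $z$. Between jumps it is preserved, since covers decrease at rates $1/q_i\ge1/q_i'$.

At a busy server, new covers occur at total rate $\Pi(dl)$ and attempts at total rate $h$, and each is applied to a uniformly chosen job. Use the same events in both networks. Attach a uniform variable $V\in(0,1)$ to each event, and apply the event at ranks $\lceil Vq_i\rceil\le\lceil Vq_i'\rceil$.

A new cover $l>z$ raises $n_z$ by one exactly when the chosen rank exceeds $n_z$. If $n_z=n_z'$ and this happens in the first network, it happens in the second. Arrivals and departures do not change the padded sequence, so they matter only when $q_i=q_i'$. In that case the chosen ranks agree, and a successful attempt in the second network is also successful in the first. Also in that case, arrivals can be coupled so that an arrival in the first network is one in the second.
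\end{proof}

\subsection{Routing.}
Let $r_i(q)$ be the rate at which arrivals choose server $i$, so $\sum_ir_i=\lambda n$. For finite $d$ we have $r_i=\lambda\sum_{j<d}x^jy^{d-1-j}$, where $x$ and $y$ are the fractions of queues of length at least $q_i$ and more than $q_i$. Thus $r_i$ is nondecreasing in the other queue lengths, and $r_i\le\lambda$ at a longest queue. Both facts also hold for $d=\infty$.

For $\tau>0$ put $Z^\pm(q)=\sum_ie^{\pm\tau q_i}$ and $\omega_i^\pm(q)=e^{\pm\tau q_i}/Z^\pm(q)$.

\begin{lemma}\label{lem:route}
We have $\sum_i\omega_i^+r_i\le\lambda$. If $\tau\osc(q)\ge2\log(100n)$, then $\sum_i(\omega_i^+-\omega_i^-)r_i\le-0.99\lambda$.
\end{lemma}

\begin{proof}
The chosen queue is no longer than either of two independent uniform queues $I$ and $I'$. Writing $\bar\omega$ for the uniform probability vector,
\[\sum_i\omega_i^+r_i\le\lambda n\,\E\min(\omega_I^+,\omega_{I'}^+)
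=\lambda-\frac{\lambda n}{2}\E|\omega_I^+-\omega_{I'}^+|\le\lambda-\frac\lambda2\|\omega^+-\bar\omega\|_1 .\]
Likewise $\sum_i\omega^-_ir_i\ge\lambda+\frac\lambda2\|\omega^--\bar\omega\|_1$. Under the hypothesis, $\sum_i\min(\omega_i^+,\omega_i^-)\le n/\sqrt{Z^+Z^-}\le0.01$, so $\|\omega^+-\omega^-\|_1\ge1.98$.
\end{proof}

\subsection{Reductions.}\label{sec:reduce}
By Fatou's lemma, it suffices to bound $\E M(t)$ uniformly in $t$ for the system started empty. For such a bound we may make three simplifications.

First, we may take $G$ to be a finite mixture. Write a job size as a unit exponential times an independent scale. Replace the scale by its conditional expectations along increasing finite partitions that generate it. The mean stays one, $h$ does not increase by Jensen's inequality, and the sizes converge almost surely. There are finitely many arrivals and departures in $[0,t]$, almost surely at distinct times other than $t$. So $M(t)$ converges, and Fatou's lemma applies again.

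Second, we may increase $\lambda$, by Lemma \ref{lem:mono}.

Third, we may reject any arrival whose chosen queue has length $b$, provided the bound holds along some sequence $b\to\infty$. With this buffer, all systems below are finite Markov chains in the class description.

\section{Branching estimates.}\label{sec:branch}
In this section we consider a stationary finite Markov chain of the following form. There are $X$ ordinary jobs. Job $j$ has a state-dependent speed $s_j\ge0$ and leaves at rate $\mu_js_j$, where the index $j$ also stands for its class. Put $S=\sum_js_j$. Fresh jobs arrive at a state-dependent rate $a$. A transition may be followed at once by the insertion of at most $n$ fresh jobs, their number not depending on the classes of the new jobs. Let $\iota$ be the state-dependent rate at which jobs are inserted.

If $s_j=1$ and $a=\lambda S+J$, this is a branching process with immigration rate $J$. We allow errors $\delta$ in the speeds, and assume that $\eps\le1/2$ and $\delta\log(1/\eps)\le1/100$.

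\begin{lemma}\label{lem:tails}
Let $\sigma\in\{-1,1\}$ and $J>0$. If $\sigma=1$, assume there are no insertions. Let $\mathcal G$ be a set of states on which $|s_j-1|\le\delta$ for all $j$ and $\sigma(a-\lambda S-J)\le0$. Put
\[\mathcal E=C\eps^{-2}\,\E[a+S+X+J;\mathcal G^c].\]
\begin{enumerate}
\item[(a)] If $\sigma=-1$ and $A\ge1$, then $\PP(X\le A)\le C(2\eps A)^{J/2}+\mathcal E$.
\item[(b)] For $0<\beta\le c$, we have $\PP\big(\sigma(\eps X-J)\ge C(\beta+\delta\log(1/\eps))J\big)\le2e^{-\beta^2J}+\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\ge1$, with $A\ge2/\eps$ if $\sigma=1$. Define
\[v_c=\frac{\sigma\psi_c}{A-\sigma W},\qquad\bar v=\sum_cp_cv_c=\frac{\sigma w}{\lambda(A-\sigma W)}.\]
By \eqref{eq:psi},
\[v_c'=\lambda\bar v(1+v_c)-\mu_cv_c,\qquad |v_c|'\le2(w/W)|v_c|.\]
Let $g=(\eps W)^{5\delta}$ if $\sigma=1$ and $g=W^{-5\delta}$ if $\sigma=-1$. Then $\eps^{5\delta}\le g\le1$ and $g'=5\sigma\delta(w/W)g$. Since $g\le1$ and $\bar vv_c\ge0$, for $|s-1|\le\delta$ we obtain
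\begin{align}
s\big[\lambda g\bar v(1+gv_c)-\mu_cgv_c\big]&\le sgv_c'
=(1-\sigma\delta)gv_c'+\big(\sigma(s-1)+\delta\big)g|v_c|'\notag\\
&\le(1-\sigma\delta)gv_c'+4\delta(w/W)g|v_c|\le(1-\sigma\delta)(gv_c)'.\label{eq:super}
\end{align}
For each $t\ge0$ define a function of the state by
\[F_t=e^{-B(t)}\prod_j\big(1+g(t)v_j(t)\big),\qquad B(t)=\frac{J}{1-\sigma\delta}\int_t^\infty g\bar v .\]
Then $F_\infty=1$. When $\sigma=-1$, insertions only decrease $F_t$. So in every state
\[\frac{\LL F_t}{F_t}\le ag\bar v-\sum_j\frac{s_j\mu_jgv_j}{1+gv_j}.\]
On $\mathcal G$ we have $a\bar v\le(\lambda S+J)\bar v$, and \eqref{eq:super} gives $\LL F_t\le(1-\sigma\delta)\partial_tF_t$.

To handle $\mathcal G^c$, note that $1/(1+gv_c)\le2/\eps$. The integrals of $|\bar v|$, $\mu_c|v_c|$ and $|(gv_c)'|$ over $[0,\infty)$ are all $O(1/\eps)$; for the last, use $|gv_c|'\le3w$. Hence in every state
\[\int_0^\infty\frac{(\LL F_t-(1-\sigma\delta)\partial_tF_t)^+}{F_t}\,dt\le C\eps^{-2}(a+S+X+J).\]
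For $x>0$, the function $\phi(y)=1-e^{-y/x}$ is concave and increasing, with $y\phi'(y)\le1$. By stationarity $0=\E\LL\phi(F_t)\le\E[\phi'(F_t)\LL F_t]$. Integrating in $t$ bounds $\E\phi(F_0)$ by $\phi(1)$ plus a term of the form $\mathcal E$. Therefore
\begin{equation}\label{eq:F0}
\PP(F_0\ge x)\le2/x+\mathcal E .
\end{equation}

Now $\lambda\int_0^\infty\bar v=\log\frac{A-\sigma}{A-\sigma/\eps}$. For (a), the event $X\le A$ implies $F_0\ge e^{-1}e^{-B(0)}$, and $e^{-B(0)}\ge(2\eps A)^{-J/2}$. For (b), take $A=1/(\beta\eps)$. Then
\[\log F_0=\sigma\beta\big[\eps X(1+e_1)-J(1+e_2)\big],\qquad e_1,e_2=O(\beta+\delta\log(1/\eps)),\]
so the event in (b) implies $\log F_0\ge\beta^2J$. Both claims follow from \eqref{eq:F0}.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that in every state $|s_j-1|\le\delta$, $S=X$ and $a\le\lambda X+\theta+J'$. Here $\theta\ge0$ is constant and $J'\ge0$ depends on the state. Then some finite $Z\ge\|X\|_2$ satisfies
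\begin{equation}\label{eq:second}
Z^2\le\big(1+C\delta\log(1/\eps)\big)\frac{(1+\theta)\E X}{\eps}+\frac{CZ\|J'+\iota\|_2}{\eps}+\frac{Cn\,\E\iota}{\eps^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_c$ count the jobs of class $c$. Flow balance gives $\E\sum_{j\in c}s_j=\rho_c\E(a+\iota)$. Summing over $c$ shows that $\E(a+\iota)=\E X$. So jobs of class $c$ enter and leave at mean rate $p_c\E X$, and $\E X_c\le\rho_c\E X/(1-\delta)$.

Let $F_t=W(t)^{3\delta}\sum_j\psi_j(t)$ and $Z=\sup_t\|F_t\|_2$, so that $F_0=X$. By \eqref{eq:psi}, $s_j\psi_j'\le(1-\delta)\psi_j'+2\delta(w/W)\psi_j$. Therefore
\[\LL F_t\le(1-\delta)\partial_tF_t+(\theta+J'+\iota)W^{3\delta}w/\lambda .\]
In stationarity $0=2\E[F_t\LL F_t]+Q(t)$, where $Q(t)$ is the mean rate of the squared jumps of $F_t$. Expand each squared jump into the squares of the contributions of single jobs, plus cross terms. Each cross term involves an inserted job, and $\psi_c\le1/\eps$. Hence
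\[Q\le\eps^{-6\delta}\Big(2\,\E X\sum_cp_c\psi_c^2+\frac{Cn\,\E\iota}{\eps}\sum_cp_c\psi_c\Big).\]
By \eqref{eq:psi2}, $\int_0^\infty Q\le\eps^{-6\delta}(\E X/\eps+Cn\,\E\iota/\eps^2)$, and also
\[\frac{2\theta}\lambda\int_0^\infty W^{3\delta}w\,\E F_t\,dt\le\frac{2\theta\eps^{-6\delta}\,\E X}{\lambda^2(1-\delta)}\int_0^\infty w(1-\eps W)=\frac{\theta\eps^{-6\delta}\,\E X}{\eps(1-\delta)}.\]
Integrate the stationarity relation over $[t,\infty)$, bound $\E[F_t(J'+\iota)]$ by $Z\|J'+\iota\|_2$, and take the supremum over $t$.
\end{proof}

We will apply these lemmas on the \emph{global clock} $dv=(n/N)\,dt$, with law $\PP^v$ and expectation $\E^v$. On this clock a job at server $i$ has speed $N/(nq_i)$, and the original arrival stream has rate $\lambda N$.

\section{The sharp constant.}\label{sec:sharp}
We prove the bound on $\E M$ in Theorem \ref{thm:sharp}. It suffices to prove it for $\theta$ below a small absolute constant, and with $1+C\theta$ in place of $1+\theta$. Put
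\[R=\frac{2nh}{\eps\theta},\quad\ell=\log R,\quad\Lambda=1000\ell,\quad\tau=\frac1{100h},\quad K=\lceil\Lambda/\tau\rceil,\quad L_0=\lceil h^2(\ell/\theta)^3\rceil,\]
and $\delta=K/L_0$. We will prove that $\E M\le(1+C\theta)/\alpha$ under the assumption
\begin{equation}\label{eq:heavy}
\alpha h^2\le(\ell/\theta)^{-40/\theta}.
\end{equation}

The general case follows by increasing $\lambda$ until $x:=1/(\alpha h^2)$ is at least $(\log(3nh)/\theta)^{C/\theta}$. Indeed, put $y=x^{\theta/80}$. Then $\ell\le3\log(3nh)+1/\theta+80y/\theta$, so $\ell/\theta\le y^2$ if $C$ is large. This is \eqref{eq:heavy}.

\subsection{A dominating system.}
Modify the system with buffer $b$ in two ways. First, add arrivals, routed like the others, at rate
\[\theta+J'\quad\text{on the global clock,}\qquad J'=\Lambda\,\1\{N\le N_1\},\qquad N_1=100\Lambda nL_0 .\]
This multiplies each $r_i$ by a common factor in $[1,2]$. Second, whenever a queue is shorter than $\max(L_0,M-K)$, insert a fresh job there at once. At most $n$ jobs are inserted after a transition, each at a shortest queue.

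Take this system in a stationary state. By Lemma \ref{lem:mono} it dominates the original system started empty. It always has $q_i\ge L_0$ and $\osc(q)\le K$. On the global clock we therefore have $|s_j-1|\le\delta$ and $S=N$. For small $\theta$, we also have $\delta\ell\le\theta$ and $\delta\Lambda\le1/(1000h)$.

The next lemma shows that the constraint $\osc(q)\le K$ is almost never active.

\begin{lemma}\label{lem:balance}
$\E[N;\osc(q)=K]\le R^{-400}\,\E N$.
\end{lemma}

\begin{proof}
Use covers, and let $Y_i$ be the number of jobs at server $i$ with positive cover. The departure rate of the server is $d_i=h(1-Y_i/q_i)$. We first show that these rates are nearly equal.

Read server $i$ on its own clock $dv_i=dt/q_i$, with expectation $\E^i$. For $s\le0$, let $Y(s)$ count the jobs whose cover at clock time $s$ exceeds $-s$. This is a pure birth process with rate $\kappa(-s)(q_i-Y)$. Let $\mathcal M$ be its compensated martingale. Then
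\[d\big(u(-s)Y(s)\big)=\pi(-s)q_i(s)\,ds+u(-s)\,d\mathcal M(s).\]
Integrating over $(-\infty,0]$ shows that $Y_i-c_i$ is the terminal value of a martingale, where in real time
\[c_i(t)=\frac1h\int_{-\infty}^t\pi\big(v_i(t)-v_i(t')\big)\,dt' .\]
This martingale has jumps at most $1$ and predictable variation at most $c_i$. Freedman's inequality \cite{Fre} bounds the probability of $\{|Y_i-c_i|\ge x,\ c_i\le y\}$ by $2e^{-x^2/(2x+2y)}$.

Let $B_i=\{|Y_i-c_i|>q_i/(1000h)\}$. Since $Y_i\le q_i$, on $B_i$ we have $|Y_i-c_i|\ge\max(c_i,q_i)/(2000h)$. Summing over dyadic values of $\max(c_i,q_i)\ge L_0$ gives $\E^i[q_i^2;B_i]\le e^{-\Lambda}$. Hence $\E[q_i;B_i]\le e^{-\Lambda}$.

Because $\pi$ is a nonnegative combination of decaying exponentials,
\[\pi((1-\delta)t)\le e^{\delta\Lambda}\pi(t)+e^{-\Lambda/4}\pi(t/2).\]
The clocks satisfy $dv_k\ge(1-\delta)\,dv_i$. So $c_k\le e^{\delta\Lambda}c_i+e^{-\Lambda/4}c_i^\circ$ for all $i,k$, where $c_i^\circ$ is defined like $c_i$ with the kernel $\pi(\cdot/2)$. On the clock $v_i$, the process $c_i^\circ$ is the convolution of $q_i$ with a kernel of mass at most $2$. For $B_i^\circ=\{e^{-\Lambda/4}c_i^\circ>q_i/(1000h)\}$ this gives $\E^i[q_i^2;B_i^\circ]\le Ch^2e^{-\Lambda/2}\E^iq_i^2$.

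Let $B$ be the union of all $B_i$ and $B_i^\circ$. Since $N\le2nq_i$, we have shown that
\begin{equation}\label{eq:equal}
\E[N;B]\le Cnh^2e^{-\Lambda/2}\,\E N,\qquad\text{and}\qquad\max_{i,k}|d_i-d_k|\le0.01\ \text{ off }B .
\end{equation}

Now let $V=NZ^+Z^-$, and suppose that $\osc(q)\ge K_0:=2\tau^{-1}\log(100n)+2$. Adding or removing a job at server $i$ changes $V$ by a relative amount at most
\[\pm\tau(\omega_i^+-\omega_i^-)+\tau^2(\omega_i^++\omega_i^-)+2/N,\]
with the plus sign for an addition. At a shortest queue, $\omega_i^-\ge1/n$ and $\omega_i^+\le10^{-4}/n$. Hence insertions decrease $V$. At a longest queue the bound for an addition is positive. So we obtain an upper bound on $\LL V$ by ignoring insertions and treating rejected arrivals as accepted.

Let $\tilde r_i$ be the modified arrival rates and $x=\sum_i(\omega_i^--\omega_i^+)\tilde r_i$. By Lemma \ref{lem:route}, $x\ge0.49$ and $\sum_i(\omega_i^++\omega_i^-)\tilde r_i\le x+4$. Off $B$ we get
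\[\frac{\LL V}{V}\le-\tau x+0.01\tau+\tau^2(x+4+2h)+\frac{6h}{L_0}\le-\frac\tau4 .\]
In every state $\LL V\le ChnV$ and $Ne^{\tau\osc(q)}\le V\le n^2Ne^{\tau\osc(q)}$. From $\E\LL V=0$ we conclude that
\[e^{\tau K}\,\E[N;\osc(q)=K]\le\E V\le Ch^2n^3\big(n^2\,\E N+e^{\tau K}\E[N;B]\big).\]
The lemma follows from \eqref{eq:equal} and $\tau K\ge\Lambda$.
\end{proof}

\subsection{Bounding the longest queue.}
We work on the global clock, and all norms refer to $\PP^v$. Insertions can follow a transition only from states with $\osc(q)=K$ or $\min_iq_i=L_0$. In the second case $N\le2nL_0$. The total transition rate is at most $3hN$, so Lemma \ref{lem:balance} gives
\begin{equation}\label{eq:iota}
\|\iota\|_2\le3hn\Big(R^{-200}\|N\|_2+2nL_0\,\PP^v(N\le2nL_0)^{1/2}\Big).
\end{equation}
Lemma \ref{lem:second}, with \eqref{eq:iota} and $J'\le\Lambda$, already shows that $\|N\|_2$ is bounded uniformly in $b$. Rejections occur only when $M=b$, and then $N\ge b$. Therefore $\E^v[N+1;M=b]\to0$ as $b\to\infty$.

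We apply Lemma \ref{lem:tails}(a) twice with $\mathcal G=\{M<b\}$, so that $\mathcal E\to0$. First, $J'\ge\Lambda(1-N/N_1)$. Thus $a\ge(1-\eps')N+\Lambda$ on $\mathcal G$, where $\eps'=\eps+\Lambda/N_1$. By \eqref{eq:heavy} we have $\eps'\cdot2nL_0\le0.04$, and so
\[\PP^v(N\le2nL_0)\le Ce^{-\Lambda}+o(1).\]
For large $b$, \eqref{eq:iota} now gives $\|\iota\|_2\le R^{-100}\|N\|_2$. Second, $a\ge\lambda N+\theta$ on $\mathcal G$. By \eqref{eq:heavy}, for large $b$,
\[\|J'\|_2\le C\Lambda(2\eps N_1)^{\theta/4}+o(1)\le\theta^2 .\]

Flow balance gives $\E^vN\ge\lambda\E^vN+\theta-o(1)$. So in Lemma \ref{lem:second} we have $Z\ge\E^vN\ge\theta/(2\eps)$. The last two terms of \eqref{eq:second} are then at most $C\theta Z^2$. Returning to real time,
\[\E N=\frac{\E^vN^2}{\E^vN}\le\frac{1+C\theta}{\eps}.\]
Finally $M\le N/n+K$, and $K\le\theta/\alpha$ by \eqref{eq:heavy}. Thus $\E M\le(1+C\theta)/\alpha$. \qed

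\section{The distribution-free bound.}\label{sec:uniform}
We prove the upper bound on $\E M$ in Theorem \ref{thm:uniform}. When $h$ is large, departure rates are no longer nearly equal. We use instead a decreasing sequence of dominating systems, each of which provides an a priori bound for the next.

Increasing $\lambda$ if necessary, assume $\eps\le1/(2n)$. For an integer $k$, redefine
\[R=k/\eps,\qquad L=R/n,\qquad\ell=\log R,\qquad\eta=\ell^{-4},\qquad\Lambda=\ell^7 .\]
Call $k$ \emph{admissible} if $k\ge\ell^{22}$ and $k$ exceeds a large absolute constant. Note that $L\ge k$ and $n\le R$.

Let $\mathcal S_k$ be the system with buffer $b$ and with $k$ permanent jobs, assigned cyclically to the servers. Server $i$ holds $k_i=\eps L+O(1)$ of them. In addition, a server with $q_i<b$ receives extra arrivals at rate $f(q_i)$. Here $f$ equals $2$ below $(1-\eta/2)L$, equals $0$ above $(1-\eta/4)L$, and is linear in between.

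The function $f$ increases with $k$. By Lemma \ref{lem:mono}, the stationary queue lengths of $\mathcal S_k$ increase stochastically with $k$, and they dominate the original system started empty. Consider the property
\begin{equation}\label{eq:H}
\E[N;\,M>(1+\eta)L]\le e^{-\Lambda}\quad\text{in }\mathcal S_k .
\end{equation}
Call a nonnegative random variable \emph{negligible} if its mean is at most $R^Ce^{-\Lambda}$. An event is negligible if its indicator is.

\begin{lemma}\label{lem:step}
Let $k$ be admissible and let \eqref{eq:H} hold. Suppose that either
\begin{enumerate}
\item[(i)] $b>(1+\eta)L$, or
\item[(ii)] $b=\lfloor(1+\eta)L\rfloor$ and $\ell\ge1/\eps$.
\end{enumerate}
Then the event $\{M>(1+\eta/4)L\}$ is negligible.
\end{lemma}

We first deduce the theorem, and then prove the lemma in three steps.

\begin{proof}[Proof of the upper bound on $\E M$ in Theorem \ref{thm:uniform}.]
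Start with an arbitrarily large admissible $k$, and choose $b$ as in (ii). Then \eqref{eq:H} is trivial.

Suppose \eqref{eq:H} holds for an admissible $k$. Let $k'=\lceil(1-\eta/2)k\rceil$, and use primes for its parameters. Then $(1+\eta')L'\ge(1+\eta/4)L$ and $\ell'\le\ell-\eta/4$, so $\Lambda-\Lambda'\ge\ell^2$. By monotonicity, Lemma \ref{lem:step} and \eqref{eq:H}, the left side of \eqref{eq:H} for $k'$ is at most
\[R^Ce^{-\Lambda}\le e^{-\Lambda'}.\]
Since $\eta k$ increases with $k$, condition (i) holds at all steps after the first.

Continue until $k$ ceases to be admissible. At that point \eqref{eq:H} holds and $k\le C\log^{22}(1/\eps)$. Therefore $\E M\le2k/\alpha+1$. Undoing the change of $\lambda$ gives the stated bound.
\end{proof}

\subsection{Linearization.}
By Lemma \ref{lem:mono}, each server dominates an isolated server with $k_i$ permanent jobs and arrival rate $f$. The latter is reversible in the class description. Its queue length law satisfies $P(q+1)/P(q)=f(q)(q+1)/(q+1-k_i)$ for $k_i\le q<b$. Hence $\PP(q_i<(1-\eta)L)\le2^{2-\eta L/2}\le e^{-\Lambda}$. Together with \eqref{eq:H}, this shows that
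\[(N+R)\1_B\ \text{ is negligible, where }\ B=\{\max_i|q_i-L|>\eta L\}.\]

In this subsection and the next, we measure time in units of $L$ and use a two-sided stationary version. Server $i$ has arrival rate
\[a_i=L\,(r_i+f(q_i))\1\{q_i<b\}\le3R .\]
Let $\hat q_i$ be $q_i$ clipped to $[(1-\eta)L,(1+\eta)L]$. Put $e_i=\hat q_i-L$ and $\gamma_i=L/\hat q_i$. Write $*_i$ for convolution on the clock $dv_i=\gamma_i\,dt$. If $Y\ge0$ is stationary and $K$ is a measure, then $\E(|K|*_iY)\le2\|K\|\,\E Y$. Define
\[y_i=\bar G*(a_i-\lambda L+\lambda e_i).\]

\begin{lemma}\label{lem:linear}
Off a negligible event, $q_i-L=y_i+O(\ell^{-7}L)$ for all $i$.
\end{lemma}

\begin{proof}
Give each ordinary job at server $i$ a shadow of the same size, served at speed $\gamma_i$. Let $\tilde q_i$ count the shadows. When one copy of a job leaves, the other needs at most $\int|\gamma_i-L/q_i|\,dt$ further service, where the integral is over the life of the real job. Off $B$ it is served at rate at least $1/2$. Hence the mean number of unmatched copies off $B$ is at most $C\,\E[N+R;B]$. So $\tilde q_i=q_i-k_i$ off a negligible event.

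Let $x_c=E_c*_i(a_i/\gamma_i)$, so that $0\le x_c\le6R$. Put $z=\sum_c\rho_cx_c=\bar G*_i(a_i/\gamma_i)$. On the clock $v_i$, reveal sizes on arrival and count the shadows that will survive to time $0$. This counting process has terminal value $\tilde q_i$, and its compensator has terminal value $z$. It is a time-changed unit Poisson process. That Poisson process stays within $C\sqrt{L\Lambda}\le C\ell^{-7}L$ of its mean on $[0,3L]$, except with probability $e^{-\Lambda}$. Since $\tilde q_i\le2L$ off a negligible event, we conclude that off a negligible event
\begin{equation}\label{eq:z}
z=\lambda L+e_i+O(\ell^{-7}L).
\end{equation}

In ordinary time $\dot x_c=\mu_c(a_i-\gamma_ix_c)$, so $x_c=E_c*(a_i+(1-\gamma_i)x_c)$. Also
\[(1-\gamma_i)x_c=\lambda e_i+O(\eta^2L)+O(\eta)\,|x_c-\lambda L|.\]
Summing over classes gives
\begin{equation}\label{eq:z2}
z-\lambda L=y_i+O(\eta^2L)+O(\eta)\sum_c\rho_c\,E_c*|x_c-\lambda L| .
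\end{equation}

To bound the sum, let $K_c=\mu_c(U-E_c*U)$. Laplace transforms show that $K_c$ has total mass one and that $K_c*\bar G=E_c$. Hence $x_c-\lambda L=K_c*_i(z-\lambda L)$. Since $u$ decreases, the total variation distance between $U$ and its shift by $t$ is at most $2U([0,t])$. Therefore
\[\|K_c\|\le\frac2{\Gamma(\mu_c)}\le\frac4{P_c},\qquad P_c=\sum_{c':\,\mu_{c'}\ge\mu_c}\rho_{c'} .\]

The classes with $P_c\le1/R$ have total weight at most $1/R$, and contribute $O(1)$ to the sum in \eqref{eq:z2}. For the other classes, $\sum_c\rho_c/P_c\le1+\ell$. By \eqref{eq:z}, $|z-\lambda L|$ is at most $2\eta L$ plus a negligible variable. So the whole sum is at most $C\eta\ell L$ plus a negligible variable. As $\eta^2\ell=\ell^{-7}$, the lemma follows from \eqref{eq:z}, \eqref{eq:z2} and Markov's inequality.
\end{proof}

\subsection{Balance.}
Let $y=(y_i)$ and $\xi_i=a_i-\lambda L+\lambda e_i$, so that $y=\bar G*\xi$. Since $1/\Gamma(s)$ equals $s+h$ minus the transform of $\pi$, and $\int\pi=h-1$, we have
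\[\xi(t)-y(t)=\dot y(t)+\int_0^\infty\pi(s)\big(y(t)-y(t-s)\big)\,ds .\]
If $\Phi$ is convex and continuously differentiable, then $\nabla\Phi(y)\cdot(y-y')\ge\Phi(y)-\Phi(y')$. Stationarity therefore yields
\begin{equation}\label{eq:convex}
\E\big[\nabla\Phi(y)\cdot(\xi-y)\big]\ge0 .
\end{equation}

\begin{lemma}\label{lem:osc}
Off a negligible event, $\osc(q)\le C\ell^{-6}L$.
\end{lemma}

\begin{proof}
Let $D=C_1\ell^{-7}L$ and $\tau=1/D$. Choose $C_1$ so large that, off the negligible event of Lemma \ref{lem:linear}, each $\omega_i^\pm(y)$ is within a factor $1\pm0.01$ of $\omega_i^\pm(q)$. The function $\Psi(y)=D\log(Z^+(y)Z^-(y))$ is convex, has gradient $\omega^+(y)-\omega^-(y)$, and lies between $\osc(y)$ and $\osc(y)+2D\log n$. Take $\Phi=\chi(\Psi)$, where $\chi$ is convex with $\chi'=0$ below $6D\log(100n)$ and $\chi'=1$ above $7D\log(100n)$.

Suppose that $\chi'(\Psi(y))>0$ and that the negligible event does not occur. Then $\osc(q)\ge3D\log(100n)$, and
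\[\frac1L\nabla\Psi(y)\cdot(\xi-y)=\sum_i\big(\omega_i^+(y)-\omega_i^-(y)\big)\big(r_i+f(q_i)-r_i\1\{q_i=b\}\big)+O(\eta).\]
The terms $r_i$ contribute at most $-0.96\lambda\le-0.48$, by Lemma \ref{lem:route}. Since $f$ decreases, the terms $f(q_i)$ would contribute at most $0$ with the weights $\omega^\pm(q)$, and so they contribute at most $0.04$. Rejections occur at longest queues, where $r_i\le1$ and $\omega_i^-(q)\le(100n)^{-3}$. They contribute at most $0.01$. Thus $\nabla\Psi(y)\cdot(\xi-y)\le-L/4$.

In every state $|\nabla\Phi(y)\cdot(\xi-y)|\le CR$. So \eqref{eq:convex} shows that $\chi'(\Psi(y))$ is negligible, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}.}
In case (i), use the global clock. Off $B$ there are no rejections. Off a negligible event, Lemma \ref{lem:osc} shows that all jobs, permanent or not, have speeds $1+O(\ell^{-6})$. These speeds sum to $N$. Hence
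\[a=\lambda S+\lambda k\big(1+O(\ell^{-6})\big)+\frac Nn\sum_if(q_i).\]
In every state $a+S+X\le5N$. Since $1\le N$, $\E N\le3R$, and $N\le2R$ off $B$, passing between $\PP$ and $\PP^v$ costs only factors $O(R)$. So the error $\mathcal E$ in Lemma \ref{lem:tails} is at most $R^Ce^{-\Lambda}$.

Apply Lemma \ref{lem:tails}(b) with $\sigma=-1$, $\delta=C\ell^{-6}$, $\beta=\ell^{-5}$ and $J=\lambda k(1-C\ell^{-6})$. Here $\beta^2J\ge\Lambda$. Off a negligible event we obtain
\[N=X+k\ge R(1-C\ell^{-5}).\]
By Lemma \ref{lem:osc}, every queue is then longer than $(1-\eta/4)L$. So all $f(q_i)$ vanish off a negligible event. We may now apply Lemma \ref{lem:tails}(b) with $\sigma=1$ and $J=\lambda k(1+C\ell^{-6})$. Off a negligible event $N\le R(1+C\ell^{-5})$, and hence $M\le(1+\eta/4)L$.

In case (ii), let bars denote averages over servers. Apply \eqref{eq:convex} with $\Phi=\chi(\bar y)$, where $\chi$ is convex with $\chi'=0$ below $\eta L/16$ and $\chi'=1$ above $\eta L/8$. Suppose that $\bar y\ge\eta L/16$. Off a negligible event, Lemmas \ref{lem:linear} and \ref{lem:osc} show that all queues exceed $L$, so $\bar a\le\lambda L$. Since $\eps\ge1/\ell$,
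\[\bar\xi-\bar y\le\lambda\bar e-\bar y\le-\eps\eta L/16+C\ell^{-7}L\le-1 .\]
Thus $\chi'(\bar y)$ is negligible. The same two lemmas now give $M\le(1+\eta/4)L$ off a negligible event. \qed

\section{Response time and the lower bound.}\label{sec:resp}
We return to the original system in steady state. By Little's law, $\E T=\E N/(\lambda n)\le\E M/\lambda$. Since $\lambda\ge1/2$ and $T^*\ge(1+1/\alpha)/2$, this gives the bound on $\E T$ in Theorem \ref{thm:uniform}. Since $1/(\lambda\alpha)\le1/\alpha+2$, it also gives the bound on $\E T$ in Theorem \ref{thm:sharp}, after increasing $C$.

It remains to bound $\E M$ from below. The argument works for every service law with mean one. Let $H,H_1,H_2,\ldots$ be independent with density $\bar G$. Choose $x>0$ with $\E\min(H,x)=\eps x$.

The total workload $V$ dominates the workload of a single server of speed $n$. By the Pollaczek-Khinchine formula, the latter is distributed as $H_1+\cdots+H_\nu$, where $\nu$ is independent with $\PP(\nu\ge j)=\lambda^j$. For $j=\lceil1/\eps\rceil$ we have $\lambda^j\ge1/8$. The variable $Y=\sum_{i\le j}\min(H_i/x,1)$ satisfies $\E Y\ge1$ and $\E Y^2\le2(\E Y)^2$. By the Paley-Zygmund inequality $\PP(Y\ge1/2)\ge1/8$, so
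\[\PP(V\ge x/2)\ge1/64 .\]

Consider the sum, over the jobs present, of the service rate times $\min(\text{remaining size},x)$. It is at least $\min(V,x)/M$ when the system is nonempty. Each job contributes $\E\min(H,x)=\eps x$ on average to its time integral. Hence $\E[1/M;\,V\ge x/2]\le2\lambda\alpha$. The Cauchy-Schwarz inequality gives $64^{-2}\le2\alpha\,\E M$. Also $\E M\ge\PP(q_1>0)=\lambda\ge1/2$. This completes the proofs of both theorems. \qed

\section{Open questions.}\label{sec:open}
The main remaining question is whether $\E T\le CT^*$ for JSQ with an absolute constant $C$. Our method raises all queues to a polylogarithmic level in order to equalize speeds. It therefore cannot reach a constant, and it does not resolve the $\sqrt n$ scale of \cite{EG} in the Halfin-Whitt regime.

Our lower bound concerns the longest queue. A lower bound on $\E T$ matching Theorem \ref{thm:sharp} would give exact asymptotic insensitivity in the regimes of Remark 1.

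Finally, the monotone representation needs a log-convex renewal density. Service laws such as the deterministic or the lognormal will require a different argument.

\end{document}
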